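\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HS}{{\rm HS}}

\begin{document}

\title{Local dynamic calorimetry: going below the thermal wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A junction that acts as both heater and sensor returns one complex number at
each point of a film. We prove that a scan of these numbers at a single
frequency determines the local dynamic heat capacity, however inhomogeneous the
film, once its static conduction is known. The inversion is globally Lipschitz
stable, with constants that depend only on the material contrast. For a contact
of finite size we give a globally convergent reconstruction whose resolution is
set by the contact and not by the thermal wavelength. The thermal conductance
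follows from the high-frequency limit of the same signal.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Specific heat spectroscopy turned heat capacity from a number into a function of
frequency~\cite{birge}. Linear response relates this function to the
fluctuations of the slow part $\delta H_R$ of the enthalpy~\cite{jeong,nielsen}.
For Markovian relaxation obeying detailed balance,
$\langle\delta H_R(0)\delta H_R(t)\rangle=\int e^{-t/\tau}d\mu(\tau)$ with a
positive measure $\mu$, and the relation reads
\begin{equation}
C_p(\omega)=C_p'-iC_p''=C_p^\infty+\frac1{k_BT^2}\int\frac{d\mu(\tau)}{1+i\omega\tau}.
\label{eq:fdt}
\end{equation}
In particular, for $\omega>0$,
\begin{equation}
C_p'\ge C_p^\infty>0,\qquad C_p''\ge0.
\label{eq:signs}
\end{equation}

Jeong~\cite{jeong} reviewed the methods for measuring $C_p(\omega)$ and called
for their extension from time to space. The proposed instrument was a scanning
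Peltier junction serving as source and sensor at once, with the thermal
wavelength $\lambda$ as its probing length. This raises a basic question. Each
reading depends nonlinearly on all the material within about $\lambda$ of the
junction. Do such readings determine a local heat capacity $c(x,\omega)$, and on
what length scale?

Thermal probes and thermoreflectance now produce property maps
routinely~\cite{pollock,yang}, and structured illumination makes many
measurements in parallel~\cite{zheng}. The usual analysis fits a laterally
uniform layered model to each spot. Such fits can suffer from coupled parameters
and local minima~\cite{jiang}, and the model does not apply to a sample that
varies laterally within the heated region.

Mathematically, the data form the diagonal of a Green function. For real
positive matrices the diagonal of the inverse determines the diagonal of the
matrix, given its other entries. This follows from the concavity argument of
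covariance selection~\cite{dempster}, a relative of the Hohenberg--Kohn
theorem~\cite{hk}. It does not cover the complex operator of modulation
calorimetry. Diagonal data over a whole spectrum have been used to recover a
metric~\cite{knock} or a dynamical potential with a restricted number of
poles~\cite{ferretti}. I know of no earlier global uniqueness or stability
theorem for a complex coefficient from the diagonal at one frequency.

This paper gives such a theorem for films. The two signs in Eq.~(\ref{eq:signs})
imply uniqueness (Theorem 1), even for a nonlocal heat capacity if a second
junction is available. The main result is a two-sided stability estimate that is
uniform in frequency and sample size (Theorem 2). Theorem 3 recovers the thermal
conductance, and Theorem 4 treats finite contacts, finitely many data and noise.
None of the results linearizes about a uniform sample.

\section{GENERAL PRINCIPLE OF LOCAL DYNAMIC CALORIMETRY}

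\subsection{The Measurement}

A film occupies a bounded open set $\Omega\subset\mathbb R^2$, and its edge is
held at the bath temperature. A power density $p\,e^{i\omega t}$ produces a
temperature oscillation $\theta e^{i\omega t}$ with
\begin{equation}
-\nabla\cdot(K\nabla\theta)+h\theta+i\omega c\,\theta=p,\qquad
\theta|_{\partial\Omega}=0 .
\label{eq:heat}
\end{equation}
The sheet conductance $K(x)\ge K_->0$ is a real symmetric matrix, $h(x)\ge0$ is
the leak to the bath, and $c(x,\omega)=c'-ic''$ is the heat capacity per unit
area. All three are only assumed bounded and measurable. Following
Eq.~(\ref{eq:signs}), we assume $c'\ge c_->0$ and $c''\ge0$.

Put $\lambda=(K_-/\omega c_-)^{1/2}$. Unless stated otherwise, we measure lengths
in units of $\lambda$, $K$ in $K_-$, $c$ in $c_-$, $h$ in $\omega c_-$, and
thermal impedances in $1/K_-$. Equation~(\ref{eq:heat}) becomes $A\theta=p$, with
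\[
A=L+V,\qquad L=-\nabla\cdot K\nabla,\qquad V=h+ic=(h+c'')+ic' .
\]
Fix a bound $c_+$ and call $c$ {\it admissible} if $c'\ge1$, $c''\ge0$ and
$|c|\le c_+$. The {\it contrast} is
\[
\Lambda=\max\{\sup\|K\|,\ \sup h+c_+\}\ge1 .
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and
$\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

Let $G=A^{-1}$, which exists by the Lax--Milgram lemma. We use two standard
facts. First, $L^{-1}$ is Hilbert--Schmidt, since the $n$th eigenvalue of
$L\ge-\Delta$ grows at least linearly in $n$. Second, $L^{-1}$ maps $L^2$
boundedly into $L^\infty$ and into H\"older continuous functions on each compact
subset of $\Omega$ (Ref.~\cite{gt}, Theorems 8.16 and 8.24). Since
$G=L^{-1}(1-VG)$, both facts hold for $G$, and likewise for $G^*$. Thus $G(x,\cdot)$
and $G(\cdot,x)$ are bounded continuous $L^2$-valued functions of $x$. It follows
that a product $G_1XG_2$ with $X$ bounded is trace class and has a bounded
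continuous kernel. For bounded $g$, the trace of $gG_1XG_2$ is the integral of
$g$ against the diagonal of that kernel. All of this remains true when $V$ is a
bounded operator with nonnegative Hermitian part.

A junction at $x$ has the contact profile $\rho_x(y)=a^{-2}\rho((y-x)/a)$, where
$\rho\ge0$ is bounded, supported in the unit disc, and of integral one. It reads
the impedance
\[
Z(x,\omega)=R(x)+(\rho_x,G\rho_x).
\]
The contact resistance $R(x)$ is unknown but independent of frequency. It cancels
in the signal
\begin{equation}
W^a(x)=Z(x,0)-Z(x,\omega)=\big(\rho_x,(L+h)^{-1}\,ic\,G\rho_x\big).
\end{equation}
By the continuity just noted, $W^a$ has a finite limit $W$ as $a\to0$, although
$Z$ itself diverges. For two films with the same $K$ and $h$,
\begin{equation}
D:=G_2-G_1=G_1(V_1-V_2)G_2,\qquad
W_1^a-W_2^a=(\rho_x,D\rho_x),\qquad W_1-W_2=D(x,x).
\label{eq:D}
\end{equation}

\subsection{An Energy Identity and Uniqueness}

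In this subsection $V_1$ and $V_2$ may be any bounded operators on $L^2(\Omega)$
that are {\it passive}, meaning that
\[
\Re V_j=\frac{V_j+V_j^*}{2}\ge0,\qquad \Im V_j=\frac{V_j-V_j^*}{2i}\ge0 .
\]
Put $P_j=L+\Re V_j$, $Q_j=\Im V_j$ and $X=V_1-V_2$. For nonnegative operators
$Y_1,Y_2$, write $[Y_1,Y_2]=\|Y_1^{1/2}DY_2^{1/2}\|_\HS^2$, taking closures where
needed. This quantity increases with each argument.

\medskip\noindent{\bf Lemma 1.} {\it For passive $V_1,V_2$,}
\begin{equation}
\tr(X^*D)=[P_1,P_2]-[Q_1,Q_2]-i\big([P_1,Q_2]+[Q_1,P_2]\big).
\label{eq:id}
\end{equation}

\noindent{\it Proof.} The operators $A_j$, $A_j^*$ and $P_j$ all have the domain
of $L$. Hence
\[
G_1=G_1^*A_1^*G_1=G_1^*P_1G_1-iG_1^*Q_1G_1,\qquad
G_2=G_2A_2^*G_2^*=G_2P_2G_2^*-iG_2Q_2G_2^* .
\]
The four nonnegative operators on the right are Hilbert--Schmidt, because up to
sign they are the Hermitian parts of $G_1$ and $G_2$. Insert them in
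$\tr(X^*G_1XG_2)$. By cyclicity, each of the four resulting traces has the form
\[
\tr(X^*\,G_1^*Y_1G_1\,X\,G_2Y_2G_2^*)=\|Y_1^{1/2}G_1XG_2Y_2^{1/2}\|_\HS^2=[Y_1,Y_2].
\qquad\square
\]

Behind this identity is the known fact that the phases of sectorial matrices add
under tensor products (Ref.~\cite{phases}, Theorem 11.1). Each Green function has
its numerical range in a quadrant, so their tensor product has its range in a
half-plane.

\medskip\noindent{\bf Theorem 1.} {\it Let $V_1,V_2$ be passive. Suppose that
$V_1-V_2$ is the sum of multiplication by a bounded function $f$ and an integral
operator with kernel $w\in L^2(\Omega\times\Omega)$. If $D(x,x)=0$ wherever
$f(x)\ne0$, and $D(x,y)=0$ wherever $w(x,y)\ne0$, then $V_1=V_2$.}

\medskip\noindent{\it Proof.} The hypotheses give
\[
\tr(X^*D)=\int\bar f(x)D(x,x)\,dx+\iint\bar w(x,y)D(x,y)\,dx\,dy=0.
\]
The imaginary part of Eq.~(\ref{eq:id}) gives $[Q_1,P_2]=0$. As $P_2$ is
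invertible, $Q_1^{1/2}D=0$, and so $[Q_1,Q_2]=0$. The real part then gives
$[P_1,P_2]=0$. Therefore $D=0$ and $A_1=A_2$. $\square$

\medskip
With $w=0$, the theorem says that the scan $W$ at one frequency determines $c$.
Only the region where $c$ is unknown needs to be scanned. A known substrate that
adds a bounded passive operator to $V$ is allowed.

With $w\neq0$, the theorem covers a passive nonlocal heat capacity
$c(x,y,\omega)$ whose nonlocal part has range $r$. It is determined by the scan
together with two-junction readings at separations up to $r$. For a kernel
depending on $x-y$, this yields the wavenumber- and frequency-dependent heat
capacity envisaged in Ref.~\cite{jeong}.

The role of passivity can be seen in a lumped model. Join two cells by a unit
conductance, and connect each to the bath through an admittance $V$. Each cell
has impedance $1/(z-z^{-1})$, where $z=1+V$. The values $V=-1+2i$ and $V=-1+i/2$,
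which violate $\Re V\ge0$, give identical readings.

\section{POINT CONTACT CALORIMETRY}

From now on $V=h+ic$ with $c$ admissible. The letter $C$ denotes an absolute
constant unless stated otherwise.

\subsection{Stability at One Frequency}

Let $E=1-\Delta$, with Dirichlet conditions on $\Omega$. For bounded $g$ define
the Hilbert norm
\[
\|g\|_\Omega=\|E^{-1/2}gE^{-1/2}\|_\HS .
\]
It is the Hilbert--Schmidt norm of the form $\int g\bar uv$ on $H_0^1(\Omega)$.
On the whole plane, the same definition gives
\begin{equation}
\|g\|_*^2=\int B(k)|\hat g(k)|^2\frac{d^2k}{(2\pi)^2},\qquad
B(k)=\frac1{4\pi}\int_0^1\frac{dz}{1+z(1-z)k^2}\asymp\frac{\ln(2+k)}{1+k^2}.
\label{eq:B}
\end{equation}
Here $B$ is the convolution of $(1+k^2)^{-1}$ with itself, written with a Feynman
parameter, and it decreases with $k$.

Restricting a form to a subspace does not increase its Hilbert--Schmidt norm.
Conversely, multiplication by $\min\{1,{\rm dist}(x,\mathbb R^2\setminus\Omega)\}$
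maps $H^1(\mathbb R^2)$ to $H_0^1(\Omega)$ with norm at most $\sqrt3$. Hence
\begin{equation}
\|g\|_\Omega\le\|g\|_*\le3\|g\|_\Omega ,
\label{eq:equiv}
\end{equation}
where the second inequality holds if $g$ vanishes within distance one of
$\partial\Omega$.

\medskip\noindent{\bf Theorem 2.} {\it Let $\Omega$ be convex. There are
$\gamma\in(0,1)$ and a complex number $\zeta$ of modulus one, depending only on
$\Lambda$, with the following property. For any admissible $c_1,c_2$, put
$\delta c=c_1-c_2$ and $\delta W=W_1-W_2$. Then, for all bounded $g$,}
\begin{equation}
\Re\Big(\zeta\int\overline{\delta c}\;\delta W\Big)\ge\gamma\|\delta c\|_\Omega^2,
\qquad
\Big|\int\bar g\,\delta W\Big|\le2\|g\|_\Omega\|\delta c\|_\Omega .
\label{eq:main}
\end{equation}
{\it In particular, with $\|\cdot\|_\Omega'$ the dual norm,}
\[
\gamma\|c_1-c_2\|_\Omega\le\|W_1-W_2\|_\Omega'\le2\|c_1-c_2\|_\Omega .
\]

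Because the estimate is two-sided, the norm on the heat capacity cannot be
strengthened for this norm on the data.

\medskip\noindent{\it Proof.} We have $|(u,A_jv)|\le\Lambda\|E^{1/2}u\|\|E^{1/2}v\|$
and $\Re\,e^{-i\pi/4}(u,A_ju)\ge\|E^{1/2}u\|^2/\sqrt2$. Therefore, in operator
norm,
\begin{equation}
\|E^{-1/2}A_jE^{-1/2}\|\le\Lambda,\qquad \|E^{1/2}G_jE^{1/2}\|\le\sqrt2 .
\label{eq:form}
\end{equation}
Put $N=\|E^{1/2}DE^{1/2}\|_\HS$. Since $D=G_1(i\,\delta c)G_2$,
Eq.~(\ref{eq:form}) gives
\begin{equation}
\Lambda^{-2}\|\delta c\|_\Omega\le N\le2\|\delta c\|_\Omega .
\label{eq:N}
\end{equation}
For any bounded operator $Y$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\tr(YD)|\le\|E^{-1/2}YE^{-1/2}\|_\HS\,N .
\label{eq:CS}
\end{equation}
Taking $Y=\bar g$ proves the second inequality in Eq.~(\ref{eq:main}).

For the first, regard $D(x,y)$ as an element of $H_0^1\otimes H_0^1$ and write
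$N^2=n_0^2+n_1^2+n_2^2$, where
\[
n_0=\|D\|,\qquad n_1^2=\|\nabla_xD\|^2+\|\nabla_yD\|^2,\qquad
n_2=\|\nabla_x\nabla_yD\|
\]
are norms in $L^2(\Omega\times\Omega)$. Let
$J=\int\overline{\delta c}\,\delta W=i\tr(X^*D)$. As $P_j\ge-\Delta$ and
$1\le Q_j\le\Lambda$, Lemma 1 gives
\[
\Re J\ge n_1^2,\qquad \Im J\ge n_2^2-\Lambda^2n_0^2 .
\]
Lemma 2 below provides $b=b(\Lambda)\ge1$ such that
\begin{equation}
\Lambda^2n_0^2\le b\,n_1^2+\tfrac12n_2^2 .
\label{eq:key}
\end{equation}
This implies $N^2\le(b+1)n_1^2+\frac32n_2^2$, and therefore
\[
\Re[(3b-i)J]=3b\Re J+\Im J\ge2b\,n_1^2+\tfrac12n_2^2\ge\tfrac13N^2 .
\]
By Eq.~(\ref{eq:N}), the theorem holds with $\zeta=(3b-i)/|3b-i|$ and
$\gamma=1/(3\Lambda^4|3b-i|)$. $\square$

\subsection{Control of Long Wavelengths}

The ordinary Poincar\'e inequality would give Eq.~(\ref{eq:key}) with $b$ growing
like the squared size of the sample in thermal wavelengths. To avoid this, we use
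the locality of the heat capacity: $A_1DA_2$ is supported on the diagonal
$x=y$.

\medskip\noindent{\bf Lemma 2.} {\it For convex $\Omega$, Eq.~(\ref{eq:key})
holds with $b=C\Lambda^9$.}

\medskip\noindent{\it Proof.} Tile the plane with open squares $q$ of side
$s\ge1$, to be chosen later. For each $q\subset\Omega$, take smooth nonnegative
bumps $\varphi_{1q}$ and $\varphi_{2q}$, compactly supported in the left and
right halves of $q$ respectively, with
\[
\int\varphi_{jq}=1,\qquad\|\varphi_{jq}\|\le C/s,\qquad
\|\nabla\varphi_{jq}\|\le C/s^2 .
\]
The numbers $m_{jq}=\int V_j\varphi_{jq}$ satisfy $|m_{jq}|\ge\Im m_{jq}\ge1$.
For $u\in H_0^1(\Omega)$ define
\[
\mathcal S_ju=\sum_{q\subset\Omega}\frac{1_q}{m_{jq}}\int V_j\varphi_{jq}u,\qquad
\mathcal T_ju=\sum_{q\subset\Omega}\frac{1_q}{m_{jq}}\int K\nabla\varphi_{jq}\cdot\nabla u .
\]
We claim that
\begin{equation}
\|\mathcal S_ju\|\le C\Lambda\|u\|,\qquad
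\|\mathcal T_ju\|\le\frac{C\Lambda}{s}\|\nabla u\|,\qquad
\|u-\mathcal S_ju\|\le C\Lambda s\|\nabla u\| .
\label{eq:ST}
\end{equation}
The first two bounds follow from Cauchy--Schwarz on each square. For the third,
note that $\mathcal S_j$ reproduces constants on each $q\subset\Omega$, so the
Poincar\'e inequality on $q$ applies. If $q$ is not contained in $\Omega$, then by
convexity the zero extension of $u$ vanishes on a half-disc of radius $s$ inside
the tripled square $3q$. Then $\|u\|_{L^2(q)}\le Cs\|\nabla u\|_{L^2(3q)}$. The
tripled squares overlap at most nine times, which proves Eq.~(\ref{eq:ST}).

Let $\alpha_j(\varphi,u)=\int(K\nabla\varphi\cdot\nabla u+V_j\varphi u)$ be the
symmetric bilinear form of $A_j$. For $\varphi,\psi\in H_0^1$,
\[
\big(\alpha_1(\varphi,\cdot)\otimes\alpha_2(\psi,\cdot)\big)D=\int i\,\delta c\,\varphi\psi .
\]
When $\varphi=G_1p_1$ and $\psi=G_2p_2$ with $p_j\in L^2$, this is
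Eq.~(\ref{eq:D}) tested against $p_1(x)p_2(y)$. The general case follows by
density. Every $\varphi_{1q}$ has support disjoint from every $\varphi_{2q'}$, so
\[
\big((\mathcal S_1+\mathcal T_1)\otimes(\mathcal S_2+\mathcal T_2)\big)D=0 .
\]
Consequently
\[
D=\big[(1-\mathcal S_1)\otimes1+\mathcal S_1\otimes(1-\mathcal S_2)
-\mathcal T_1\otimes\mathcal S_2-\mathcal S_1\otimes\mathcal T_2
-\mathcal T_1\otimes\mathcal T_2\big]D .
\]
Applying Eq.~(\ref{eq:ST}) in each variable gives
$n_0\le C_0\Lambda^2(s\,n_1+s^{-2}n_2)$ with an absolute constant $C_0\ge1$.
Choose $s^2=2C_0\Lambda^3$. Then $\Lambda n_0\le C_0\Lambda^3s\,n_1+n_2/2$, and
squaring gives Eq.~(\ref{eq:key}) with $b=4C_0^3\Lambda^9$. $\square$

\subsection{Thermal Conductance from the Same Signal}

So far $K$ has been regarded as known. For a uniform medium, the out-of-phase
signal of a line heater gives the conductivity without knowledge of the heat
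capacity~\cite{cahill}. That relation survives pointwise in an inhomogeneous film
at high frequency. We state it in physical units.

\medskip\noindent{\bf Theorem 3.} {\it Let $K$ be scalar, with
$|K(y)-K(x_0)|\le{\rm const}\,|y-x_0|^\nu$ for some $x_0\in\Omega$ and $\nu>0$.
Suppose $c(\cdot,\omega)$ is admissible with fixed bounds for all large $\omega$,
and that $c(y,\omega)$ tends to a real limit $c_\infty$ as
$(y,\omega)\to(x_0,\infty)$. Then}
\[
\lim_{\omega\to\infty}\Im W(x_0,\omega)=\frac1{8K(x_0)} .
\]

\noindent{\it Proof.} Pass to reduced units with the origin at $x_0$. Then
$\Omega$ contains a disc of radius $r/\lambda$ for a fixed $r>0$. Also
$|K(y)-K_0|\le C(\lambda|y|)^\nu$, and $V\to ic_0$ boundedly and pointwise as
$\lambda\to0$. Here $K_0$ and $c_0$ are the reduced values of $K(x_0)$ and
$c_\infty$. In this proof, constants may depend on the film and on $\rho$, but
not on $\lambda$ or $a$.

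The static impedance is real, so
$\Im W^a(0)=-\Im(\rho_0,G\rho_0)=\int c'|G\rho_0|^2$. Letting $a\to0$ gives
\begin{equation}
\Im W(0)=\int c'(y)\,|G(y,0)|^2\,dy .
\label{eq:ImW}
\end{equation}
Let $\Gamma$ be the decaying fundamental solution of $-K_0\Delta+ic_0$, and put
$\Gamma_a=\Gamma*\rho_0$. For some $\kappa>0$, uniformly in $a\le1$,
\[
|\Gamma_a(y)|\le C(1+|\ln|y||)e^{-\kappa|y|},\qquad
|\nabla\Gamma_a(y)|\le C|y|^{-1}e^{-\kappa|y|}.
\]
Take a cutoff $\chi$ with uniformly bounded derivatives, equal to one for
$|y|\le r/2\lambda$ and supported in $|y|<r/\lambda$. Then
$A(\chi\Gamma_a)=\rho_0+\varrho$, where
\[
\varrho=-\nabla\cdot[(K-K_0)\nabla(\chi\Gamma_a)]+(V-ic_0)\chi\Gamma_a
-K_0(2\nabla\chi\cdot\nabla\Gamma_a+\Gamma_a\Delta\chi).
\]
Each term tends to zero in $H^{-1}$ as $\lambda\to0$, uniformly in $a$. For the
first, $|y|^{\nu-1}e^{-\kappa|y|}$ is square integrable. For the second we use
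dominated convergence, and for the third exponential decay.

By Eq.~(\ref{eq:form}),
$\|G\rho_0-\chi\Gamma_a\|\le\sqrt2\|\varrho\|_{H^{-1}}$. Letting first $a\to0$ and
then $\lambda\to0$ shows that $G(\cdot,0)\to\Gamma$ in $L^2$. Hence
Eq.~(\ref{eq:ImW}) tends to
\[
c_0\int\frac{d^2k}{(2\pi)^2}\frac1{K_0^2k^4+c_0^2}=\frac1{8K_0}.\qquad\square
\]

If these hypotheses hold at almost every point and the leak $h$ is known, the
signal $W(x,\omega)$ determines $K(x)$. By Theorem 1 it then determines
$c(x,\omega)$ at every frequency.

\section{FINITE CONTACT CALORIMETRY}

A real scan has a contact of nonzero radius and yields finitely many noisy
numbers. Let $\Omega$ be convex, and let $c$ be admissible and known outside a
region $U\subset\Omega$. We take $U$ to be a union of square pixels of side
$\ell\le1$ from a common grid, at distance at least one from $\partial\Omega$.

Let $\mathcal X$ be the space of functions that are constant on each pixel and
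vanish outside $U$. Let $\Pi$ be the $L^2$ projection onto $\mathcal X$. The data
are the pixel averages
\[
d=\Pi W^a[c]+e ,
\]
where $e\in\mathcal X$ is the measurement error. There is one complex datum per
pixel.

Let $\mathcal C$ be the closed convex set of admissible functions that are
constant on each pixel and agree with $c$ outside $U$. Averaging $c$ over each
pixel gives an element $c_\ell\in\mathcal C$. For $\tilde c\in\mathcal C$, define
the residual $F(\tilde c)\in\mathcal X$ by
\[
\langle g,F(\tilde c)\rangle_\Omega=\zeta\int\bar g\,(W^a[\tilde c]-d)
\qquad\text{for all }g\in\mathcal X ,
\]
where $\langle\cdot,\cdot\rangle_\Omega$ is the inner product of
$\|\cdot\|_\Omega$. We use the classical projected iteration for strongly
monotone maps~\cite{zarantonello},
\begin{equation}
c^{(n+1)}={\rm Proj}_{\mathcal C}\Big(c^{(n)}-\frac{\gamma}{18}F(c^{(n)})\Big),
\label{eq:iter}
\end{equation}
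with the nearest-point projection in $\|\cdot\|_\Omega$. Finally, put
$\sigma(\ell)=\ell^2\ln(2+1/\ell)$.

\medskip\noindent{\bf Theorem 4.} {\it There are $\epsilon\in(0,1)$ and
$C_\Lambda$, depending only on $\Lambda$, such that the following hold whenever
$a\le\epsilon\ell$.

(i) The map $\tilde c\mapsto\Pi W^a[\tilde c]$ is one-to-one on $\mathcal C$.

(ii) The iteration (\ref{eq:iter}) is a contraction of $\mathcal C$ with ratio
$(1-\gamma^2/36)^{1/2}$. It therefore converges from every initial guess to the
same limit $c^\star$.

(iii) This limit satisfies}
\begin{equation}
\|c^\star-c\|\le C_\Lambda\Big(\|c-c_\ell\|+\frac{\|e\|}{\sigma(\ell)}\Big).
\label{eq:err}
\end{equation}

\noindent{\it Proof.} We first record two estimates on the scale of a pixel:
\begin{align}
\sigma(\ell)\|g\|^2&\le C\|g\|_\Omega^2 &&\text{for }g\in\mathcal X,
\label{eq:inv}\\
\|c-c_\ell\|_\Omega^2&\le C\sigma(\ell)\|c-c_\ell\|^2 .&&
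\label{eq:approx}
\end{align}
For $g\in\mathcal X$, $|\hat g|^2$ is a $(2\pi/\ell)$-periodic function times
$\prod_j{\rm sinc}^2(k_j\ell/2)$. Hence at least the fraction $(2/\pi)^4$ of its
integral lies in the zone $|k_1|,|k_2|\le\pi/\ell$. In that zone
$B\ge\sigma(\ell)/C$, so Eq.~(\ref{eq:inv}) follows from Eqs.~(\ref{eq:B}) and
(\ref{eq:equiv}).

Next, $c-c_\ell$ has zero mean on each pixel, so the Poincar\'e inequality gives
$\|c-c_\ell\|_{H^{-1}(\mathbb R^2)}\le C\ell\|c-c_\ell\|$. Considering
$k\le1/\ell$ and $k\ge1/\ell$ separately shows that
$B(k)\le C\ln(2+1/\ell)[(1+k^2)^{-1}+\ell^2]$. Together these give
Eq.~(\ref{eq:approx}).

We now compare finite and point contacts. Let $(Mu)(x)=(\rho_x,u)$. For
$g\in\mathcal X$ and any two admissible heat capacities,
\[
\int\bar g\,(\delta W^a-\delta W)=\tr(YD),\qquad Y=M^*\bar gM-\bar g .
\]
On the plane, $M$ is a Fourier multiplier $m$ with $|m|\le1$ and
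$|m(\xi)-1|\le\min(a|\xi|,2)$. Passing to the plane can only increase the
Hilbert--Schmidt norm, so
\begin{align*}
\|E^{-1/2}YE^{-1/2}\|_\HS^2
&\le\iint\frac{|\hat g(\eta-\xi)|^2\,|\overline{m(\xi)}m(\eta)-1|^2}
{(1+\xi^2)(1+\eta^2)}\,\frac{d^2\xi\,d^2\eta}{(2\pi)^4}\\
&\le C\|g\|^2\sup_k\int\frac{\min(a^2,4/\xi^2)}{1+|\xi-k|^2}\,d^2\xi
\;\le\;C\sigma(a)\|g\|^2 .
\end{align*}
In the last step, both factors in the integrand are radially decreasing about
their centers. The supremum is therefore attained at $k=0$, where the integral is
at most $\pi a^2[1+\ln(1+4/a^2)]$.

Equations (\ref{eq:N}), (\ref{eq:CS}) and (\ref{eq:inv}) now yield
\[
\Big|\int\bar g\,(\delta W^a-\delta W)\Big|
\le C\Big(\frac{\sigma(a)}{\sigma(\ell)}\Big)^{1/2}\|g\|_\Omega\|\delta c\|_\Omega .
\]
For $a\le\epsilon\ell$ we have
$\sigma(a)\le\epsilon^2[1+\ln(1/\epsilon)]\sigma(\ell)$. Choose $\epsilon$ so that
the prefactor above is at most $\gamma/2$. Theorem 2 then gives
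\begin{align}
\Big|\int\bar g\,\delta W^a\Big|&\le3\|g\|_\Omega\|\delta c\|_\Omega
&&\text{for }g\in\mathcal X,\label{eq:lip}\\
\Re\Big(\zeta\int\overline{\delta c}\,\delta W^a\Big)&\ge\frac\gamma2\|\delta c\|_\Omega^2
&&\text{if }\delta c\in\mathcal X.\label{eq:mon}
\end{align}

Equation (\ref{eq:mon}) proves (i). For two elements of $\mathcal C$, the two
inequalities give
\[
\Big\|\delta c-\frac\gamma{18}\delta F\Big\|_\Omega^2
\le\Big(1-\frac{\gamma^2}{18}+\frac{\gamma^2}{36}\Big)\|\delta c\|_\Omega^2 .
\]
Projection onto a closed convex set does not increase distances, which proves
(ii).

For (iii), put $g=c^\star-c_\ell\in\mathcal X$. The fixed point satisfies
$\Re\langle g,F(c^\star)\rangle_\Omega\le0$. By Eqs.~(\ref{eq:mon}) and
(\ref{eq:lip}),
\[
\frac\gamma2\|g\|_\Omega^2\le-\Re\langle g,F(c_\ell)\rangle_\Omega
\le3\|g\|_\Omega\|c-c_\ell\|_\Omega+\|g\|\|e\| .
\]
Equations (\ref{eq:inv}) and (\ref{eq:approx}) turn this into
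$\|g\|\le C\gamma^{-1}(\|c-c_\ell\|+\|e\|/\sigma(\ell))$. The triangle inequality
completes the proof. $\square$

\medskip
The first term in Eq.~(\ref{eq:err}) is, up to a constant, the least error that
any image on these pixels can have. In the second, the noise is amplified by
$(\lambda/\ell)^2/\ln(2+\lambda/\ell)$ in physical lengths. This matches the
response of a uniform infinite film with $K=c=1$ and $h=0$. There, to first
order, a modulation of $c$ at wavenumber $k$ appears in $W$ multiplied by
\[
\frac{i}{4\pi}\int_0^1\frac{dz}{i+z(1-z)k^2},
\]
whose modulus behaves as $\ln k/(\pi k^2)$ for large $k$.

\section{APPLICATIONS AND FUTURE OUTLOOK}

Within the model (\ref{eq:heat}), a single scanning junction is a complete local
dynamic calorimeter. The signs that the fluctuation formula imposes on
$C_p(\omega)$ make the whole nonlinear map from heat capacity to signal monotone.
Pixels may be much smaller than the thermal wavelength, provided they exceed a
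fixed multiple of the contact radius. The cost in noise grows only algebraically.

This matters for slow dynamics, where the frequency is dictated by the relaxation
under study and cannot be raised to sharpen the image. Each frequency is inverted
separately, with no assumed form for the relaxation spectrum. Natural candidates
are polymer blend films whose domains vitrify at different temperatures, and
supported or suspended films with coexisting phases. The results apply equally to
an optical pump and probe with a common spot profile.

The results have limits. The model assumes Fourier conduction and a temperature
that is uniform across the film thickness. It omits the thermomechanical coupling
that matters in viscous liquids~\cite{christensen}, and it takes the power
entering the film as known. Theorems 2 and 4 are proved for a local heat capacity
and a local leak; for nonlocal terms only uniqueness is shown. The proof gives
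$\gamma\ge{\rm const}\,\Lambda^{-13}$, a worst-case bound that I have not tried to
optimize. Theorem 3 is a high-frequency limit, and no experiment or simulation is
reported here.

Two problems remain for future work. One is the joint recovery of $K$ and $c$
from finitely many frequencies. The other is the recovery of a depth-dependent
heat capacity from a surface scan of a bulk sample. The identity (\ref{eq:id})
does not apply there, because the junction cannot visit the points where $c$ is
unknown. That problem is a thermal counterpart of point-source inverse
backscattering~\cite{rakesh}.

\end{document}
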